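# Finiteness theorems for diameter perfect Lee codes and for perfect Lee codes over small alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etzion asked whether there are diameter perfect Lee codes of length $n\ge3$ and minimum distance $d>4$ other than Minkowski's lattice. We prove that for even $d\ge10$ such codes, linear or not, exist for at most finitely many pairs $(n,d)$. We also prove that only finitely many triples $(n,q,r)$ with $7\le q\le 2r$ admit a perfect $r$-error-correcting Lee code in $\mathbb Z_q^n$ with more than two codewords. These small alphabets are not covered by the Golomb–Welch conjecture.

## 1. Introduction

Golomb and Welch [GW] conjectured that Lee balls of radius $r\ge2$ do not tile $\mathbb Z^n$ for $n\ge3$. After partial results by Post, Lepistö and others (see [HK]), and by Leung and Zhou [LZ], the conjecture was proved in a recent preprint of Chen, Huang and Luo [CHL]. Their theorem leaves two parts of the existence problem open.

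**Even distances.** For $d=2r+2$, the largest anticode of diameter $d-1$ in $\mathbb Z^n$ is the union $A_{n,d}$ of two Lee balls of radius $r$ with adjacent centres (see [E]). A *diameter perfect code*, or $\mathrm{DPL}(n,d)$, is a subset of $\mathbb Z^n$ with minimum distance at least $d$ and upper density $1/|A_{n,d}|$. This includes the codes defined in [E] and [HA], and the lifts of codes of size $q^n/|A_{n,d}|$ over $\mathbb Z_q$ for $q\ge d$.

Such codes exist for $n\le2$, for $d\le4$, and for $(n,d)=(3,6)$. Etzion [E, Problem 3] asked whether there are others, and Horak and AlBdaiwi [HA] conjectured that there are none. Zhang and Ge [ZG] found a $\mathrm{DPL}(11,6)$. They also proved that a *linear* $\mathrm{DPL}(n,6)$ with $n\ge3$ exists only for $n=3,11$. I know of no result that excludes all large $n$ for even one even distance $d\ge8$.

**Small alphabets.** For $q\le2r$, a perfect code in $\mathbb Z_q^n$ does not lift to a tiling by Lee balls. For $q\le4$ the Lee metric is a binary or ternary Hamming metric, and the parameters are classified [T]. For larger $q$ there are Lloyd-type conditions [B, L] and exclusions of particular parameter ranges, for example [A, SWS].

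We prove the following, with no assumption of linearity or periodicity.

**Theorem 1.** Only finitely many pairs $(n,d)$ with $n\ge3$ and even $d\ge10$ admit a $\mathrm{DPL}(n,d)$. In particular, above an absolute bound on $d$ there is no such code in any dimension $n\ge3$.

**Theorem 2.** Only finitely many triples $(n,q,r)$ with $7\le q\le2r$ admit a perfect $r$-error-correcting Lee code in $\mathbb Z_q^n$ with more than two codewords.

Codes with two codewords must be excluded: when $q$ is even and $nq/2$ is odd, two antipodal words form a perfect code. Neither proof uses the theorem of [CHL]. Combining it with Theorem 2 gives:

**Corollary 3.** Over all alphabets $q\ge7$ together, there are only finitely many perfect Lee codes with $n\ge3$, $r\ge2$ and more than two codewords.

The finite exceptional sets are not determined here. The proofs do not cover $d=6,8$ or $q=5,6$.

**Method and credit.** From [CHL] we adapt the partition of directions at a boundary point, the resulting congruence, and the comparison of its first two moments using a rank inequality (Lemma 10). As there, this leaves two residue classes.

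Our additional tool is the linear space formed by the codewords near a boundary point. The de Bruijn–Erdős theorem for this space gives $r=O(n^{2/3})$. A variance bound improves this to $r=O(n^{1/3})$. A Johnson-type bound, applied at boundary points of a rare type, then excludes both residue classes.

## 2. A common framework

Throughout, $k=r+1$. We work in one of two settings.

- **(Z)** $G=\mathbb Z^n$ with $n\ge3$, and $\Omega=\{\pm e_i\}$.
- **(L)** $G=\mathbb Z_q^n\times\mathbb Z_2$ and $\Omega=\{(\pm e_i,1)\}\cup\{\infty\}$, where $\infty=(0,1)$. Here $7\le q\le2r$ and $3(2r+1)\le nq$, so $n\ge4$.

Elements of $\Omega$ are *directions*. Put
$$v=|\Omega|,\qquad \eta=k/v,\qquad \varepsilon=k^2/v .$$
Let $|x|$ be the word length with respect to $\Omega$, and let $S_j=\{x:|x|=j\}$. The Cayley graph is bipartite.

"Coordinate" always means one of the $n$ Lee coordinates. Write $|x_i|$ for its Lee weight, and put $\|x\|=\sum|x_i|$. Call $x$ *plain* if $|x|=\|x\|$. Otherwise we are in (L) and $|x|=\|x\|+1$. The *type* of a plain element lists its nonzero $|x_i|$, as in $2^21^3$. An *orbit* is an orbit under signed coordinate permutations.

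A code $C\subset G$ is **tight** if:

- its elements have even length;
- its minimum distance is at least $2k$;
- every $x$ with $|x|\equiv r\pmod2$ lies within distance $r$ of a codeword, which is then unique.

**Lemma 4.** A $\mathrm{DPL}(n,2k)$ with $n\ge3$ yields a tight code in (Z). A perfect code as in Theorem 2 yields a tight code in (L).

*Proof.* Let $P=\{x\in\mathbb Z^n:|x|\le r,\ |x|\equiv r\}$. Each disjoint union $P\cup(P+e_i)$ is a copy of $A_{n,2k}$, so each of its translates contains at most one codeword. By the density assumption, there are arbitrarily large cubes in which every translate of each of these $n$ sets contains a codeword.

Pass to a limit of translates of the code. Then $g(x)=|C\cap(x+P)|$ satisfies $g(x)+g(x+e_i)=1$ for all $x$ and $i$. Thus $g$ is the indicator of a parity class. Translating a codeword to $0$ gives a tight code.

For the second claim, three points of $\mathbb Z_q$ have pairwise distances summing to at most $q$. Three codewords therefore give $3(2r+1)\le nq$. The code $C\times\{0\}$ is tight. ∎

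**Supports.** Write $p\le x$ if $|p|+|x-p|=|x|$. The *support* of $x$ is the set of directions $f\le x$. Let $s(x)$ be its size, and define the *defect* $\delta(x)=|x|-s(x)$.

The support contains $\infty$ exactly when $x$ is not plain. It contains one direction for each nonzero coordinate, except that it contains both directions when $|x_i|=q/2$, or when $|x_i|=(q-1)/2$ and $x$ is not plain. Call these coordinates *two-sided*. They have $|x_i|\ge3$.

Let $h(x)$ be the number of *heavy* coordinates, meaning those with $|x_i|\ge2$. Put $\delta^*(x)=\sum_i\max(|x_i|-1,0)$. Then $\delta^*-\delta$ counts the two-sided coordinates, so
$$h\le\delta\le\delta^* .$$
In (Z), the poset $\{p:p\le x\}$ is a product of chains. The same holds in (L) if all $|x_i|\le2$.

**Holes.** Let $C$ be tight. A *hole* is a point $x$ at distance $k$ from some codeword. Its *words* are the elements $c-x$ of length $k$, with $c\in C$. Each $x+f$ is within distance $r$ of exactly one codeword, so the supports of the words partition $\Omega$. If there are $N(x)$ words, with total defect $D(x)$, then
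$$D(x)=kN(x)-v\equiv -v\pmod k. \tag{1}$$

**Blocks.** When working near a codeword, we translate it to $0$. For $u\in S_r$, the *blocks at $u$* are the elements $B=y-u$ of length $k+1$, with $y\in C$. Let $b(u)$ be their number. Considering the codeword within distance $r$ of $u+p$ gives:

> **(∗)** If $|p|=2$, then $p\le B$ for at most one block. Such a block exists if $|u+p|=k+1$.

If $|u+f|=k$, the words at the hole $u+f$ are $-(u+f)$ and the elements $B-f$ with $f\le B$.

**Averages.** Fix a translation-invariant mean on $G$. Let $\mathbb E$ be its normalized restriction to the holes, and $\mathbb E_c$ its normalized restriction to $C$. Let $H$ be the density of holes divided by the density of $C$. All our functions depend on bounded patterns, so these are averages on finite probability spaces. Translation invariance gives
$$H\,\mathbb E\sum_{c:\,|x-c|=k}\Phi(c,x)=\mathbb E_c\sum_{w\in S_k}\Phi(c,c+w). \tag{2}$$
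For an orbit $\mathcal U\subset S_r$, let $M_{\mathcal U}(x)$ count the neighbours of $x$ in $C+\mathcal U$. With $u$ uniform in $\mathcal U$,
$$\mathbb E[M_{\mathcal U}\Phi]=\frac{|\mathcal U|}{H}\,\mathbb E_{c,u}\sum_{f:\,|u+f|=k}\Phi(c+u+f). \tag{3}$$
Every point at distance $k+1$ from a codeword lies in $C+S_r$. Hence
$$\mathbb E_c\sum_{u\in S_r}\ \sum_{B\text{ at }u}\phi(B)=\sum_{B\in S_{k+1}}\phi(B). \tag{4}$$

## 3. The bound $k=O(n^{2/3})$

A direction $f$ is *rising* at $u\in S_r$ if $\|u+f\|>\|u\|$. Let $m(u)$ be the number of coordinates that carry a rising direction. In (Z), $m(u)=n$. In (L), at most $r/\lfloor q/2\rfloor<n/2$ coordinates fail to carry one. Thus $m(u)>n/2$ and $m(u)\ge3$. By (∗), $b(u)\ge1$.

In (Z), call every $u\in S_r$ *admissible*. In (L), call $u$ admissible if it is not plain. Blocks at an admissible point are plain: in (L), $\|B\|\ge(2r+1)-(r-1)=k+1$. Call an admissible $u$ *thin* if the support of one block contains all its rising directions.

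**Lemma 5.** If $u$ is admissible and not thin, then $b(u)\ge m(u)$.

*Proof.* Choose one rising direction on each of the $m(u)$ coordinates. By (∗), every pair of chosen directions lies in exactly one block. The de Bruijn–Erdős theorem [BE] says that a family of proper subsets of an $m$-set covering every pair exactly once has at least $m$ members.

So if $b(u)<m(u)$, every such choice lies in a single block. Choices differing on one coordinate share a pair, and hence give the same block. Thus $u$ is thin. ∎

If $u$ is thin and $u_i=0$, its large block is two-sided at $i$. This forces setting (L), with $q$ even and $B_i=q/2$.

**Proposition 6.** Along any sequence of tight codes with $k\to\infty$, we have $n\to\infty$ and $k=O(n^{2/3})$.

*Proof.* Let $\sigma(j)$ and $\sigma'(j)$ count the vectors of Lee weight $j$ in dimensions $n$ and $n-1$.

*Fixed $n$ is impossible.* Suppose $n$ is constant along a subsequence. Put $A=\sigma'(k)$. Put $A^*=0$ in (Z) and $A^*=\sigma'(k-\lfloor q/2\rfloor)$ in (L).

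In (L), we may assume $2k/q\to\xi\in[1,n/3]$. Then
$$\sigma'(j)=2q^{n-2}\bigl(\varphi(2j/q)+o(1)\bigr),$$
where $\varphi$ is the density of a sum of $n-1$ independent uniform variables on $[0,1]$. This density is continuous, and strictly increasing on $[0,(n-1)/2]$. So in both settings $A-A^*$ has order $k^{n-2}$, and bounded shifts of the argument change $\sigma'$ by $o(k^{n-2})$.

Let $\theta(t)$ be the weight enumerator of one coordinate. Then $(1-t)\theta(t)$ is $1+t$ for $\mathbb Z$, is $(1+t)(1-t^{q/2})$ for even $q$, and is $1+t-2t^{(q+1)/2}$ for odd $q$. Hence $\sigma(j)-\sigma(j-1)\sim2(A-A^*)$ for $j=k+O(1)$. By (4),
$$\mathbb E_c\sum_{u\in S_r}(b(u)-1)=|S_{k+1}|-|S_r|\sim\kappa(A-A^*),$$
where $\kappa=4$ in (Z) and $\kappa=8$ in (L).

There are $nA+o(k^{n-2})$ admissible $u$ with exactly one zero coordinate and $m(u)=n$. Apply (4) to plain blocks having a coordinate $q/2$. On average, at most $nA^*+o(k^{n-2})$ of these $u$ are thin. Lemma 5 now gives $n(n-1)\le\kappa$. This is false in both settings, so $n\to\infty$.

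*Many points have many blocks.* Consider pairs $(u,i)$ with $u$ admissible and $u_i=0$. Suppose $u$ is thin, with large block $y-u$. Then $y_i=q/2$. Since $\|y\|\le2r+1\le nq/3$, at least $n/3$ indices $j$ have $y_j\ne q/2$.

For such a $j$, exchange coordinates $i$ and $j$ of $u$ to obtain $u'$. We have $\|y-u'\|\le\|y-u\|$, so $y-u'$ is a block at $u'$. It contains all rising directions on coordinates other than $i,j$. If $u'$ were thin, (∗) would make this its large block. But it is not two-sided at $j$, although $u'_j=0$. So $u'$ is not thin.

The map $(u,i,j)\mapsto(u',j,i)$ is injective. Therefore at least a quarter of the pairs $(u,i)$ are not thin, and the mean of $b(u)$ over all pairs is at least $n/8$.

*An upper bound for the same mean.* Fix $i$. Lowering $|B_i|$ by two injects $\{B\in S_{k+1}:|B_i|\ge3\}$ into $\{u\in S_r:u_i\ne0\}$. Since $b\ge1$, (4) gives
$$\mathbb E_c\sum_{u:\,u_i=0}b(u)\le\#\{B\in S_{k+1}:|B_i|\le2\}.$$
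Let $j_0\in\{r-1,r\}$ be the Lee weight of an admissible point. The right side is a sum of at most ten terms $\sigma'(j)$ with $j_0\le j\le j_0+3$.

Let each vector $x$ of weight $j+1$ send mass $|x_l|$ one step down in each nonzero coordinate $l$. A vector of weight $j$ receives at most $j+2n$. Thus $(j+1)\sigma'(j+1)\le(j+2n)\sigma'(j)$. There are $\sigma'(j_0)$ admissible $u$ with $u_i=0$, so
$$n/8\le10(1+2n/r)^3 .$$
As $n\to\infty$, this gives $r=O(n^{2/3})$. ∎

## 4. The bound $k=O(n^{1/3})$

**Lemma 7.** Let $0\in C$, let $n>k\ge j$, and let $|p|+j\le k+1+t$. Choose $x$ uniformly from an orbit in $S_j$ whose elements have at least $t$ coordinates $\pm1$. The probability that some nonzero codeword $y$ satisfies $|y-p-x|\le r-t$ is at most $\bigl(r/(2n-2k)\bigr)^t$.

*Proof.* Select a random ordered $t$-tuple of the unit coordinates of $x$, and write $x=x^-+f_1+\dots+f_t$ accordingly. Given $x^-$, the tuple $(f_1,\dots,f_t)$ is uniform on at least $(2n-2k)^t$ possibilities.

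Put $z=p+x^-$, so that $|z|\le k+1$. If $y$ exists, then $|y-z|\le r$, so $z$ determines $y$. Since $|y|\ge2k$, we have $|y-z|=r$. Every $f_l$ then lies in the support of $y-z$, which has at most $r$ elements. ∎

For the rest of this section, $k\to\infty$. For $0\le\ell\le k/3$, let $\mathcal U_\ell$ be the orbit of type $2^\ell1^{r-2\ell}$. For $u\in\mathcal U_\ell$, let $\Omega_u$ be its set of rising directions. Then $|\Omega_u|=v-O(k)$.

A *single* of a block is a direction of its support on a coordinate of weight one. All singles lie in $\Omega_u$. By (∗), two directions are singles of at most one common block. For $f\in\Omega_u$, define $X(f)$ and $R(f)$ by
$$X(f)=\sum_{B:\ f\text{ is a single of }B}h(B),\qquad D(u+f)=\ell+X(f)+R(f).$$
Every word makes a nonnegative contribution to $R(f)$, because $\delta\ge h$.

Let $T$ count the elements $3g$ and $2g+\infty$, with $g\ne\infty$, that lie below some block. Let $Q$ count the unordered pairs $\{g,g'\}$ on different coordinates for which $2g+2g'$ lies below some block. Put $\Theta=k^2+kT+Q$. By (∗),
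$$\sum_Bh(B)\le v,\qquad \sum_Bh(B)(h(B)-1)\le2Q. \tag{5}$$

**Lemma 8.** For uniform $u\in\mathcal U_\ell$, the mean of $Q$ is at most $(\frac12+o(1))k^2$, and the mean of $\Theta$ is $O(k^2)$. With probability $1-o(1)$,
$$\sum_fX(f)=rv+O(\Theta),\qquad \sum_fR(f)=O(\Theta). \tag{6}$$

*Proof.* By Lemma 7, a given $p$ with $3\le|p|\le6$ lies below a block with probability at most $((1+o(1))\eta)^{|p|-2}$. This proves the bounds on the means. The probability that some block has a coordinate of weight at least six is $O(v\eta^4)=o(1)$, by Proposition 6. Assume that no block does.

Let $t(B)$ count the coordinates of $B$ of weight at least three. Then $\sum t(B)\le T$ and $\delta^*(B)\le h(B)+3t(B)$.

For each direction $g$ on a zero coordinate of $u$, some block lies above $2g$ and is heavy on that coordinate. A coordinate of weight two cannot serve both $g$ and $-g$. Hence $\sum h(B)\ge v-O(k)-T$.

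A plain block has at least $k+1-2h(B)-3t(B)$ singles. For a non-plain block the bound is one less, and $\sum h(B)\le T$ over the non-plain blocks. Multiplying by $h(B)$ and summing gives
$$\sum_fX(f)\ge r\sum h-2\sum h(h-1)-O(kT)\ge rv-O(\Theta).$$

In the other direction, a block with $h(B)\ge1$ has $s(B)\le k$. Therefore
$$\sum_{f\le B}\delta(B-f)\le k\delta^*(B)-h(B)\le rh(B)+3kt(B).$$
The word $-(u+f)$ has defect $\ell$, except for at most $k$ directions where it has defect $\ell+1$. So $\sum_f(X+R)\le rv+3kT+k$. The two bounds prove (6). ∎

**Proposition 9.** Along any sequence of tight codes with $k\to\infty$, we have $k^3=O(v)$.

*Proof.* Choose $\ell\in\{0,\lfloor k/3\rfloor\}$ so that $v+\ell$ is at distance at least $k/7$ from $k\mathbb Z$. Choose $u\in\mathcal U_\ell$ satisfying (6), with $\Theta=O(k^2)$.

By (1), $|X(f)+R(f)-k|\ge k/7$ for every $f\in\Omega_u$. The mean $\bar X$ of $X$ is $k+o(k)$, and $\sum R=o(kv)$. Hence $\sum_f|X(f)-\bar X|\ge kv/8$ eventually.

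Let $\alpha_f$ be $\operatorname{sgn}(X(f)-\bar X)$ minus the mean of these signs. Then $|\alpha_f|\le2$ and $\sum\alpha_f=0$. By Cauchy–Schwarz,
$$(kv/8)^2\le\Bigl(\sum_f\alpha_fX(f)\Bigr)^2\le\sum_Bh(B)^2\cdot\sum_B\Bigl(\sum_{f\text{ single of }B}\alpha_f\Bigr)^2 .$$
The first factor is $O(v+k^2)$, by (5).

In the second factor, the diagonal terms total at most $4\sum_fN(u+f)=O(v^2/k)$, by (1) and (6). Each ordered pair $f\ne f'$ occurs at most once. By (∗), a pair is missing only if $f'=-f$, or if its block is heavy on one of its two coordinates. Thus $O(v+k\sum h)=O(kv)$ pairs are missing. Since $\sum_{f\ne f'}\alpha_f\alpha_{f'}\le0$, the second factor is $O(v^2/k+kv)$.

We obtain $k^3v=O((v+k^2)^2)$. Since $k=o(v)$, it follows that $k^3=O(v)$. ∎

## 5. Two residue classes remain

It remains to exclude sequences of tight codes of two kinds.

- **Regime A:** $k\to\infty$ and $k^3=O(v)$, in either setting.
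- **Regime B:** setting (Z), with $k\ge5$ fixed and $n\to\infty$.

In both regimes $\varepsilon\to0$. Write $x\simeq y$ for $x=(1+o(\eta))y$. Note that $2n\simeq v$.

In regime B we will use the following bound:
$$\#\{y\in C\cap S_{2k}:\ y\ge p\text{ for some }p\text{ with }|p|\le k+1,\ \delta(p)\ge j\}=O(v^{k+1-j}). \tag{7}$$
To see this, extend $p$ to $z\le y$ of length $k+1$. Then $z$ has at most $k+1-j$ nonzero coordinates, and it determines $y$.

The next lemma appears in [CHL]. We include a short proof.

**Lemma 10.** Let $W_j$ be the rank numbers of a product of chains of total rank $L$. If $2j\le L+1$, then $jW_j\le(L-j+1)W_{j-1}$.

*Proof.* For $m\ge2$, let $W^{i,m}$ be the rank numbers after shortening chain $i$ by $m$, when this is possible. The number of covering pairs between ranks $j-1$ and $j$ is $jW_j-\sum_{i,m}W^{i,m}_{j-m}$. By self-duality, this number is unchanged when $j$ is replaced by $j'=L-j+1$.

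Rank sequences of products of chains are symmetric and unimodal, so $W^{i,m}_{j-m}\le W^{i,m}_{j'-m}$. Thus $jW_j\le j'W_{j'}=j'W_{j-1}$. ∎

**Proposition 11.** In both regimes,
$$H\simeq\frac{v^r}{r!}\Bigl(1-\frac rv\Bigr),\qquad \mathbb ED=r+(1+o(1))\frac{r^2}v,\qquad \mathbb E[D(D-k)]\le(1+o(1))\frac{r^3}v .$$

*Proof.* **Single words.** The sphere generating function of $\mathbb Z^n$ is
$$\left(\frac{1+t}{1-t}\right)^n=e^{2nt}\exp\bigl(2n(t^3/3+t^5/5+\cdots)\bigr).$$
For $j\le k$, its $j$th coefficient is $(1+O(k^3/v^2))(2n)^j/j!$. The proportion of vectors with a coordinate of weight at least four is $O(v\eta^4)$. In (L), we add the spheres of Lee weights $j$ and $j-1$. In both settings, therefore,
$$|S_j|\simeq v^j/j!\qquad(j\le k).$$
The corresponding estimate holds after deleting one or two coordinates.

Write $(k)_m$ for the falling factorial. A given coordinate of a uniform $w\in S_k$ takes a given value of weight $m$ with probability $\simeq(k)_m(v-2)^{k-m}/v^k$. A coordinate of weight three is two-sided only if $w$ is not plain, which has conditional probability $O(\eta)$. So the mean defect on $S_k$ is
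$$\bar\delta\simeq v\left(\frac{kr}{v^2}\Bigl(1-\frac{2(k-2)}v\Bigr)+\frac{2kr(k-2)}{v^3}\right)=\frac{kr}v .$$
Similarly, the mean of $\delta^*(\delta^*-1)$ is asymptotic to $\bigl((k)_4+2(k)_3\bigr)/v^2=kr^2(r-1)/v^2$.

Since the supports at a hole partition $\Omega$, (2) gives $vH=|S_k|(k-\bar\delta)$. It also gives $H\,\mathbb ED=|S_k|\bar\delta$. These prove the first two assertions. In addition,
$$\mathbb E\sum_w\delta(w)(\delta(w)-1)\le(1+o(1))\,r^2(r-1)/v. \tag{8}$$

**Pairs of words.** With $0\in C$, let $Z_{m,m'}$ count the quadruples $(g,g',x,x')$ such that $g,g'\in\Omega\setminus\{\infty\}$, $x\in S_{k-m}$, $x'\in S_{k-m'}$, and
$$y=mg+x+m'g'+x'\in C\setminus\{0\}.$$
This count is symmetric in $m,m'$. It is nonincreasing in each, as we may move one copy of $g$ into $x$. By (2) and $\delta\le\delta^*$,
$$H\,\mathbb E\sum_{w\ne w'}\delta(w)\delta(w')\le\mathbb E_c\sum_{m,m'\ge2}Z_{m,m'}. \tag{9}$$

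We claim that two kinds of quadruples contribute $o(Hk^2\eta)$ in total: those with $m+m'\ge6$, and, in (L), those for which $x+x'$ has a coordinate of weight at least three. In regime B this follows from (7) with $j=4$.

In regime A, fix $p,p'$ of bounded lengths $m,m'\ge1$. We have
$$\#\{(x,x')\in S_{k-m}\times S_{k-m'}:\ p+x+p'+x'\in C\setminus\{0\}\}=O(H\eta^{m+m'-2}). \tag{10}$$
Indeed, $x$ determines $x'$, we have $|S_{k-m}|=O(H\eta^{m-1})$, and Lemma 7 applies with $t=m'-1$.

The orbits to which that lemma does not apply have $\delta^*\ge k/3$. At most $2^{j-l}\binom n{j-l}\binom{j-1}l$ vectors of weight $j$ have $\delta^*=l$, which is a proportion $O((2\varepsilon)^l)$. Since $\varepsilon=O(v^{-1/3})$, these orbits form a proportion smaller than every fixed power of $1/v$. This proves (10).

By (10), the terms with $m+m'=6$ contribute $O(Hk^2\eta^2)$. By monotonicity, those with $m+m'\ge7$ contribute $O(Hk^4\eta^3)=O(Hk^2\eta^2)$. If $x+x'$ has a coordinate of weight at least three, move three directions on that coordinate from $x,x'$ into $p,p'$. Then (10) bounds this contribution by $O(Hk^2v\eta^3)$. The claim follows.

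For each remaining quadruple, the interval below $y-mg-m'g'$ is a product of chains of rank $2k-m-m'$. The element $x$ has rank $k-m$ in it. An element $z$ of rank $k+1-m-m'$ determines $y$ once $g,g'$ are given, because $mg+m'g'+z$ is at distance $r$ from $y$. Lemma 10 therefore bounds the remaining parts of $Z_{2,2}$ and $Z_{3,2}$, respectively, by
$$\frac r{r-1}\,\#\{(g,g',z):z\in S_{k-3},\ |2g+2g'+z|=k+1\}\quad\text{and}\quad\frac r{r-2}\,v^2|S_{k-4}| .$$

In the first count, $-g$ and $-g'$ avoid the support of $z$, and $g'\ne-g$. For $s=s(z)$, this leaves at most $(v-s)^2-(v-2s)$ choices. The mean of $s$ is $k-3-O(\varepsilon)$. After division by $H$, the two bounds are
$$r^2-\frac{r^2(r-3)}v+o(k^2\eta)\quad\text{and}\quad\frac{r^2(r-1)}v+o(k^2\eta).$$
Adding the first, twice the second, and (8) gives
$$\mathbb E[D(D-1)]\le r^2+(2+o(1))r^3/v .$$
Subtracting $r\,\mathbb ED$ finishes the proof. ∎

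**Corollary 12.** Let $a\in\{0,\dots,r\}$ be the residue of $D$ modulo $k$. In both regimes, eventually $a=0$ or $a=r$.

*Proof.* By (1) and Proposition 11,
$$0\le\mathbb E[(D-a)(D-a-k)]\le-a(r-1-a)+\frac{r^2}v\bigl(r-2a+o(r)\bigr).$$
For $1\le a\le r-2$, the right side is at most $-(r-2)+o(r)<0$. For $a=r-1$, it equals $(r^2/v)(2-r+o(r))<0$. ∎

## 6. Regime A is impossible

We use the notation of Section 4 and write $M_\ell=M_{\mathcal U_\ell}$. For fixed $\ell$, we have $|\mathcal U_\ell|/H\sim\varepsilon^\ell/\ell!$. By Lemma 8, with probability $1-o(1)$ a point $u\in\mathcal U_\ell$ satisfies
$$\sum_{f\in\Omega_u}(D(u+f)-r)=(\ell+o(1))v,\qquad \sum_fR(f)=o(v). \tag{11}$$
A word that contributes to $M_2$ has defect at least two, so
$$M_2\le k\cdot\#\{\text{words of defect at least }2\}. \tag{12}$$

The following is a weighted form of Johnson's bound.

**Lemma 13.** Give the blocks at $u$ nonnegative integer weights $\omega(B)$ with $\sum\omega(B)^2\le\Sigma$. Let $\omega(f)$ be the total weight of the blocks having $f$ as a single. If $\omega(f)\ge\lambda>\sqrt\Sigma$ for all $f$ in a set $\mathcal F$, then
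$$\sum_{f\in\mathcal F}\omega(f)\le\frac{\Sigma}{1-\Sigma/\lambda^2}.$$

*Proof.* Call the left side $J$, and let $m_B$ count the singles of $B$ in $\mathcal F$. Two directions are singles of at most one block. Hence
$$J^2\le\Sigma\sum_{\omega(B)>0}m_B^2\le\Sigma(|\mathcal F|^2+J)\le\Sigma(J^2/\lambda^2+J).\qquad∎$$

### The case $a=r$

Put $F=D-r\ge0$. Proposition 11 gives $v\,\mathbb EF\sim k^2$. Equations (3) and (11) give $\mathbb E[FM_1]\ge(1-o(1))k^2$. Since $M_0+M_1\le v$, it follows that $\mathbb E[FM_0]=o(k^2)$.

A hole has at most $D$ words of positive defect and at most one non-plain word. So $D\le v/(4k)$ implies $M_0\ge v/2$. Therefore
$$\mathbb E\bigl[F\,\mathbf 1_{D\le v/(4k)}\bigr]=o(\varepsilon). \tag{13}$$

Choose a constant $\Lambda\ge2$ so that, with probability at least $1/2$, a point $u\in\mathcal U_2$ satisfies (6) and $\Theta\le\Lambda k^2$. For such a point,
$$\sum_fF(u+f)=(2+o(1))v,\qquad F(u+f)\le X(f)+R(f).$$
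Let $Y(f)$ count the blocks with $h\ge2$ that have $f$ as a single. Discard two sets of directions.

1. Discard those with $X(f)\ge2\sqrt v$. By (5) and Lemma 13 with $\omega=h$, their total $X$ is at most $(\frac43+o(1))v$.
2. Among the others, discard those with $R(f)\ge k$ or $Y(f)\ge\Lambda k$. There are $O(k)$ of these, by (6) and by Lemma 13 with $\omega=\mathbf 1_{h\ge2}$ and $\Sigma=\Lambda k^2$. Their total $X$ is $O(k\sqrt v)=o(v)$.

The remaining directions carry total $F$ at least $(\frac23-o(1))v$. At each of their holes,
$$D\le2+2\sqrt v+k\le v/(4k).$$
At most $1+Y(f)+R(f)$ words there have defect at least two. So $M_2\le(\Lambda+2)k^2$, by (12).

Apply (3) to $F$ restricted to the holes satisfying these two bounds. We get
$$(\Lambda+2)k^2\,\mathbb E\bigl[F\,\mathbf 1_{D\le v/(4k)}\bigr]\ge(\tfrac16-o(1))\varepsilon^2v=(\tfrac16-o(1))k^2\varepsilon .$$
This contradicts (13).

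### The case $a=0$

Put $F=D-k$. If $D>0$, then either $F=0$ or $D\ge2k$. Let $D_1$ count the words of defect one. By (12), $D\ge D_1+2M_2/k$.

Proposition 11 gives $\mathbb E[FD]\le(1+o(1))k\varepsilon$. Equations (3) and (11) give $\mathbb E[FM_2]\ge(\frac12-o(1))k^2\varepsilon$. Hence $\mathbb E[FD_1]=o(k\varepsilon)$.

Call a hole *mixed* if $D_1>D/20$. At a mixed hole, $M_2\le10kD_1$. So
$$\mathbb E[FM_2\mathbf 1_{\rm mixed}]=o(k^2\varepsilon).$$
By (3) and Markov's inequality, with probability $1-o(1)$ the mixed neighbours of $u\in\mathcal U_2$ carry total $F$ equal to $o(v)$. Also $Q\le0.6k^2$ with probability at least $\frac16-o(1)$. Fix a codeword and a point $u$ with both properties and satisfying (11).

Let $\mathcal F$ consist of the $f\in\Omega_u$ for which $u+f$ is not mixed, $F(u+f)>0$, and $R(f)\le D(u+f)/20$. By (11),
$$\sum_{f\in\mathcal F}F(u+f)\ge(1-o(1))v. \tag{14}$$

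Take $\omega(B)=h(B)\mathbf 1_{h(B)\ge2}$. By (5), $\sum\omega(B)^2\le4Q\le2.4k^2$. A block with $h=1$ and single $f$ either gives a word of defect one or contributes to $R(f)$. Thus, for $f\in\mathcal F$ and large $k$,
$$\omega(f)\ge X(f)-D_1-R(f)=D-2-D_1-2R(f)\ge0.8D\ge1.6k .$$
Since $1.6^2>2.4$, Lemma 13 gives $\sum_{\mathcal F}\omega(f)=O(k^2)=o(v)$. This contradicts (14).

## 7. Regime B is impossible

Now $G=\mathbb Z^n$, and implied constants may depend on $k$. Choose an orbit $\mathcal U\subset S_r$, a number $m_0$, and a list of *ordinary* block types as follows.

| | type of $\mathcal U$ | $m_0$ | ordinary blocks |
|---|---|---|---|
| $k\ge6$ | $3\,1^{k-4}$ | $k-3$ | $1^{k+1}$, $2\,1^{k-1}$ |
| $k=5$ | $2^2$ | $1$ | $1^6$, $2\,1^4$, $3\,1^3$ |

Put $M=M_{\mathcal U}$. In both cases, $|\mathcal U|/H\sim m_0\,r(r-1)/v^2$.

**Lemma 14.** The mean number of non-ordinary blocks at $u\in\mathcal U$ is $O(1)$.

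*Proof.* A codeword $y=u+B$ arises from $O(1)$ choices of $u$. It suffices to show that on average $O(|\mathcal U|)=O(v^{k-3})$ codewords arise.

For $k\ge6$, a non-ordinary block lies above some $3g$ or $2g+2g'$. Then $y$ lies above an element of length at most seven and defect at least four. Apply (7).

For $k=5$, a non-ordinary block has at most two odd coordinates, and hence so does $y$. Thus $y\in f+g+2P$ for some directions $f,g$, where $P=S_0\cup S_2\cup S_4$ and $2P=\{2x:x\in P\}$.

We use the standard dilation argument (see [HK]). The number $|P|$ is odd, and $\mathbf 1_{2P}\equiv\mathbf 1_P*\mathbf 1_P\pmod2$. So $\mathbf 1_{2P}*\mathbf 1_C$ is odd at every even point. Its mean on even points is one, so it equals one outside a set of mean zero. Each of the at most $v^2$ sets $f+g+2P$ therefore contains one codeword on average. ∎

With probability $1-o(1)$, there are at most $\log v$ non-ordinary blocks at $u$. Consider such a point. Call a direction *clean* if it lies on a zero coordinate of $u$ and below no non-ordinary block. All but $O(\log v)$ directions are clean. We have $M(u+f)=m_0$ for clean $f$, and $M(u+f)=O(\log v)$ for every rising $f$.

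Let $\tau$ count the ordinary blocks of type $3\,1^3$, so $\tau=0$ for $k\ge6$. A block of type $2\,1^{k-1}$ contributes $r$ to $\sum_fD(u+f)$. For $k=5$, a block of type $3\,1^3$ contributes $7=r+3$. The word $-(u+f)$ has defect two, apart from $O(1)$ directions where it has defect three. Applying (∗) to the elements $2g$, and summing over rising $f$, gives
$$\sum_f(D(u+f)-r)=2v+3\tau+O(\log v),\qquad \sum_B\delta(B)=v+\tau+O(\log v). \tag{15}$$

### The case $a=0$

Put $F=D-k$, so $FD\ge0$ at every hole. By (15), $\sum_fF(u+f)\ge(1-o(1))v$.

If $F>0$, then $D/M\ge2k/m_0$ provided that $f$ is clean or $D\ge\sqrt v$. The other directions carry total $F$ equal to $O(\sqrt v\log v)$. Apply (3) with $\Phi=FD/M$ on holes where $M>0$. This gives
$$\mathbb E[FD]\ge\frac{2kr(r-1)-o(1)}v .$$
Since $2kr(r-1)=2r(r^2-1)>r^3$, this contradicts Proposition 11.

### The case $a=r$

Put $F=D-r\ge0$, and call a hole *large* if $D\ge v^{2/3}$. By (15), $O(v^{1/3})$ directions lead from $u$ to large holes. Any two of them lie below at most one common block. Their total $D$ is therefore at most
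$$\sum_B\delta(B)+O(v^{2/3})=v+\tau+o(v).$$
By (15), the clean directions leading to holes that are not large carry total $F$ at least $(1-o(1))v$. Applying (3) to $F/M$ on the holes that are not large gives
$$\mathbb E[F\mathbf 1_{\text{not large}}]\ge\frac{r(r-1)-o(1)}v. \tag{16}$$

Now consider the orbit $\mathcal U_1$ of type $2\,1^{r-2}$, for which $|\mathcal U_1|/H\sim r(r-1)/v$. By (7) with $j=3$, the mean number of blocks of defect at least two at $u\in\mathcal U_1$ is $O(1)$. The count used for (15) shows that $\sum_fF(u+f)$ has mean $v+O(1)$. By (3),
$$\mathbb E[FM_{\mathcal U_1}]=r(r-1)+o(1).$$
We have $M_{\mathcal U_1}\le\min(v,kD)$ and $\mathbb EF=O(1/v)$. So the holes that are not large contribute $o(1)$ to this expectation, and
$$\mathbb E[F\mathbf 1_{\rm large}]\ge\frac{r(r-1)-o(1)}v. \tag{17}$$
Adding (16) and (17) and using $\mathbb EF\sim r^2/v$ gives $2r(r-1)\le r^2$. This is false for $r\ge4$.

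## 8. Proofs of the theorems

Proposition 9 and Section 6 show that no sequence of tight codes has $k\to\infty$. Thus $k$ is bounded by an absolute constant in both settings.

**Proof of Theorem 1.** By Lemma 4, only finitely many even distances $d=2k$ occur with $n\ge3$. For each of them with $k\ge5$, Section 7 bounds $n$. ∎

**Proof of Theorem 2.** By Lemma 4, $r$ is bounded, and hence so is $q\le2r$. Fix $q$ and $r$. The volume of a ball is
$$V(n)=[t^r]\frac{\theta(t)^n}{1-t},$$
where $\theta$ is the Lee weight enumerator of $\mathbb Z_q$. This is a rational polynomial in $n$ of degree $r$, with constant term $1$ and leading coefficient $2^r/r!$.

If $V$ had only one distinct root, it would equal $(1+\beta n)^r$ with $\beta$ rational. Then $r!$ would be an $r$th power. This is impossible, because the exponent of $2$ in $r!$ lies strictly between $0$ and $r$.

Siegel [S] proved that if an integer polynomial has at least two distinct roots, then the largest prime factor of its value at $n$ tends to infinity with $n$. Apply this to an integer multiple of $V$. A perfect code requires $V(n)\mid q^n$, so only finitely many $n$ occur. ∎

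**Proof of Corollary 3.** Theorem 2 covers $q\le2r$. For $q\ge2r+1$, a perfect code lifts to a tiling of $\mathbb Z^n$ by Lee balls. By [CHL, Theorem 1.1], there is no such tiling for $n\ge3$ and $r\ge2$. ∎
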